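# On the complexity of reconstructing a point set in three dimensions from its unlabeled distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of $n$ points of $\mathbb R^d$ from the complete and exact list of their pairwise distances, when it is not known which distance belongs to which pair. Generic configurations can be recovered in polynomial time, and a pseudo-polynomial algorithm exists on the line. We prove that for every fixed $d\ge3$ the problem is NP-hard under randomized Turing reductions, even when the squared distances are polynomially bounded integers. Deciding whether a list is realizable is shown to be NP-complete under non-uniform reductions. The gadgets of the reduction are obtained from the reconstruction algorithm itself, and a counting argument shows that it cannot return defective ones too often.

## 1 Introduction

### 1.1 An inverse problem for unlabeled point sets

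Scattering experiments on a molecule or a nanoparticle reveal the distances between its atoms, but not which atoms they join [JCD+06]. In the absence of noise, the data are the multiset
$$
\mathcal D(X)=\{\,|x_i-x_j|^2:\ 1\le i<j\le n\,\},\qquad X=\{x_1,\dots,x_n\}\subset\mathbb R^d. \tag{1.1}
$$
A multiset $\mathcal L$ of $\binom n2$ positive integers will be called a *list*. It is *realizable* if $\mathcal L=\mathcal D(X)$ for some $X\subset \mathbb R^d$. Finding such an $X$ is the unassigned distance geometry problem with complete data [DGG+16, LL24].

The complexity of this problem was first studied systematically by Skiena, Smith and Lemke [SSL90, LSS03]. Hardness in fixed dimension is sometimes asserted in the applied literature. However, the published proofs that we know of require missing distances, inexact distances, or a dimension that grows with the input. The difficulty with complete exact data is that a reduction must write down every distance of a configuration that it does not know. Moreover, moving a single point changes its distances to all the others.

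This paper has two aims. We first show that reconstruction is NP-hard, under randomized reductions, in the physical dimension $d=3$ and in every larger fixed dimension. We then treat the problem of deciding realizability.

### 1.2 Organization of the paper

Section 2 introduces an auxiliary problem on signs and discusses earlier work. The main theorems are stated in Section 3. Section 4 turns the sign problem into a reconstruction problem. Section 5 fixes the parameters, and Section 6 describes the reduction. Section 7 lists open questions. The proofs are gathered in the Appendix.

## 2 The sign problem

### 2.1 A bilinear form based on reflections

Let $\Gamma$ be the group of the eight changes of sign of the coordinates of $\mathbb R^3$. A *site* is a point of $\mathbb Z^3$ with positive coordinates. A finitely supported function $f$ on sites extends to $\mathbb Z^3$ by $\tilde f(\gamma x)=\det(\gamma)f(x)$ for $\gamma\in\Gamma$, with $\tilde f=0$ on the coordinate planes. For a formal variable $z$, put
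$$
\langle f,h\rangle=\sum_{x\text{ site}}\ \sum_{y\in\mathbb Z^3}f(x)\,\tilde h(y)\,z^{|x-y|^2}.
$$
This form is bilinear and symmetric. It is invariant under the cyclic shift $g(x_1,x_2,x_3)=(x_2,x_3,x_1)$, which acts on functions by $(gf)(gx)=f(x)$.

**Definition 2.1.** A *sign instance* $(A,p,\Phi)$ consists of a finite nonempty set $A$ of sites, a finitely supported function $p$ on sites with values in $\{0,\pm1\}$ that vanishes on $A$, and a polynomial $\Phi\in\mathbb Z[z]$. A *solution* is a function $f:A\to\{\pm1\}$, extended by zero, such that
$$
\langle p,f\rangle+2\langle f,f\rangle=\Phi .
$$

The configuration attached to $f$ is
$$
X(f)=\{\gamma x:\ x\in A,\ \det\gamma=f(x)\}\ \cup\ \{p(y)\,y:\ y\in\operatorname{supp}p\}. \tag{2.1}
$$
Each site of $A$ is thus a switch between the two tetrahedra inscribed in a box, while $p$ describes fixed points.

### 2.2 Previous work on unlabeled distances and related techniques

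For $d=1$, the distances can be encoded in a polynomial [RS82], and factoring it gives a pseudo-polynomial algorithm [LW88]. The papers [SSL90, LSS03] give exponential-time backtracking algorithms and prove that some variants are NP-hard. The problem is also NP-hard with measurement errors [CE04], and so is the labeled problem with missing distances [Sax79]. On the other hand, a generic configuration is determined by (1.1) [BK04] and can be found in polynomial time [DGG+16]. See [ES26] for recent results on spheres.

Our proof uses several known ideas. The switches in (2.1) are analogues of the switching components of discrete tomography [Rys57]. Gadgets whose existence rests on the pigeonhole principle appear in Ajtai's hardness proof for shortest vectors [Ajt98]. Finding collisions by inverting a compressing map at a random input is a standard device in cryptography, see e.g. [IN96]. So is the use of an adversary as a decoder in a counting argument [GT00]. Lemma E.2 contains an inequality of Halász type [Hal77], in the sharp form of [FJZ22].

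## 3 Hardness of reconstruction and of realizability

Fix $d\ge3$. A *solver* is any function that maps each realizable list to the matrix of squared distances of one of its realizations in $\mathbb R^d$. Its values on other lists are arbitrary.

**Theorem 3.1.** *For every language in NP there is a probabilistic polynomial-time oracle algorithm with the following property. Whichever solver is used as the oracle, the algorithm accepts each member of the language with probability at least $1/2$, and never accepts a non-member. Each list that it submits has entries at most $n^{C}$, where $n$ is the number of points of that list and $C$ depends only on $d$.*

**Corollary 3.2.** *Suppose that a randomized algorithm finds a realization of every realizable list with probability at least $1/2$, in time polynomial in $n$ and in the largest entry. Then $\mathrm{NP}=\mathrm{RP}$.*

Hence the pseudo-polynomial algorithm for the line has no counterpart in space, unless $\mathrm{NP}=\mathrm{RP}$. For the decision problem we obtain a reduction that makes a single query, at the price of non-uniformity.

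**Theorem 3.3.** *Realizability in $\mathbb R^d$ belongs to NP. It is NP-hard under many-one reductions computed by polynomial-size circuits, even for lists with entries at most $n^C$. In particular, it has no polynomial-time algorithm unless $\mathrm{NP}\subset\mathrm{P/poly}$.*

## 4 Identifiability up to switches

A realization of a list may use arbitrary real coordinates. The next result shows that $d+4$ additional points remove every ambiguity except the switches.

**Proposition 4.1.** *Consider a sign instance whose sites have norm at most an integer $\Delta\ge2$. In polynomial time, one can either conclude that it has no solution, or compute a list for $4|A|+|\operatorname{supp}p|+d+4$ points, with entries at most $\Delta^{O_d(1)}$, that is realizable if and only if the instance has a solution. A solution can be computed in polynomial time from the distance matrix of any realization.*

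A solver therefore defines a function that answers every solvable sign instance with a solution. This answer depends only on $(A,p,\Phi)$.

## 5 Notations and main assumptions

### 5.1 The system of equations

We reduce from systems
$$
\theta_{c_0}+\theta_{c_1}+\theta_{c_2}=b_c,\qquad c=1,\dots,m, \tag{5.1}
$$
with unknowns $\theta_v\in\{\pm1\}$ and right-hand sides $b_c\in\{\pm1,\pm3\}$. Here $c_0,c_1,c_2$ denote the variables of equation $c$.

**Assumption 1.** Each equation has three distinct variables, no two equations have the same set of variables, and each variable occurs in one, two or three equations.

**Lemma 5.1.** *Every language in NP reduces in polynomial time to the solvability of systems (5.1) that satisfy Assumption 1 and whose left-hand sides depend only on the length of the input.*

By adding equations in new variables we may take $m$ as large as we wish. Asymptotic notation refers to $m\to\infty$.

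### 5.2 Cells and labels

Let $\lambda$ be a prime between $10^4m^3$ and $2\cdot10^4m^3$, and let $L=\{1,\dots,(\lambda-1)/2\}$. For $\ell\in L^3$ define the *cell*
$$
S_\ell=\{\lambda(\ell+\lambda y):\ y\in\{0,\dots,\lambda^5-1\}^3\}.
$$
The cells are disjoint, each has $\lambda^{15}$ sites, and $gS_\ell=S_{g\ell}$. Let $S$ be their union, and put
$$
k=|\Gamma S|=8|S|\in[\lambda^{15},\lambda^{18}],\qquad J=\lfloor |S|/3600\rfloor\ge k/30000 .
$$
Squared distances within $\Gamma S$ are less than $12\lambda^{14}$. A cell thus has many more sites than there are distances, which is possible because the dimension is three.

The reduction maintains a $g$-invariant set $S^*\subset S$ of *active* sites. It gives each variable $v$ a label $\ell(v)\in L$, and we write $\ell_c=(\ell(c_0),\ell(c_1),\ell(c_2))$.

**Assumption 2.**

- (a) The labels are distinct.
- (b) For each $c$, at least half of $S_{\ell_c}$ is active.
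- (c) Let $\mathcal R(c,c',j)=\{|\ell_c-\gamma g^j\ell_{c'}|^2\bmod\lambda:\gamma\in\Gamma\}$. For each $c$, the set $\mathcal R(c,c,0)$ and the sets $\mathcal R(c,c',j)$ with $c'\ne c$, $j\in\{0,1,2\}$, are pairwise disjoint.

**Lemma 5.2.** *If $|S\setminus S^*|\le 6J$, then labels satisfying Assumption 2 can be found in polynomial time.*

Under Assumptions 1 and 2(a), the $3m$ cells $g^jS_{\ell_c}$ are distinct.

### 5.3 The probe region

Let $\varepsilon=\kappa/10^7$, where $\kappa\in(0,1]$ is the absolute constant of Lemma E.1. Put
$$
R=\lambda^{\lceil20/\varepsilon\rceil},\qquad P=R/\lambda^2,\qquad Q=R/\lambda,\qquad \mu=R^{1-2\varepsilon}.
$$
Then $R$ is polynomial in $m$, $k\lambda^2\le R^\varepsilon$, and $|y|\le R^\varepsilon$ on $\Gamma S$. Let $\Lambda=\lambda^2\mathbb Z\times\lambda\mathbb Z\times\lambda\mathbb Z$ and
$$
U_0=\{(1+\lambda^2i_1,\lambda i_2,\lambda i_3):\ P\le i_1<2P,\ \ Q\le i_2,i_3<2Q\},
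$$
with $i_1,i_2,i_3$ integers. For $x\in U_0$ and $y\in\Gamma S$,
$$
R^2\le|x-y|^2\le16R^2,\qquad |x-y|^2\equiv1-2y_1\pmod{\lambda^2}. \tag{5.2}
$$
So at most $17kQ^2$ spheres centered on $\Gamma S$ meet $U_0$.

We now prune $U_0$. As long as one of these spheres contains at least one but fewer than $\mu$ of the remaining points, delete those points. Call the final set $U$. At most $17kQ^2\mu=o(PQ^2)=o(|U_0|)$ points have been deleted. For $y\in\Gamma S$ let
$$
E_y=\{|x-y|^2:x\in U\},\qquad T=\sum_{y\in\Gamma S}|E_y|\le17kQ^2 .
$$
Finally, let $\xi$ be uniformly distributed on $\{\pm1\}^U$, and define its *profiles*
$$
\varphi_y=\sum_{x\in U}\xi(x)z^{|x-y|^2},\qquad y\in\Gamma S.
$$
For every $f$ supported in $S$,
$$
\langle f,\xi\rangle=\sum_{y\in\Gamma S}\tilde f(y)\varphi_y. \tag{5.3}
$$

## 6 The reduction

### 6.1 Description of the procedure

Draw $\xi$ once, set $S^*=S$, and perform at most $J$ rounds of the following steps.

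**Step 1 (labels).** Choose labels by Lemma 5.2.

**Step 2 (gadgets).** For $c=1,\dots,m$ in turn, let $A_c=S_{\ell_c}\cap S^*$ and $p_c=\sum_{c'<c}\sum_{j=0}^2g^ju_{c'}$. Draw a new uniform $\eta\in\{\pm1\}^{A_c}$, and let $\eta'$ be the answer to the instance $(A_c,\,p_c,\,\langle p_c,\eta\rangle+2\langle\eta,\eta\rangle)$. Put $u_c=(\eta-\eta')/2$, and reject if $u_c=0$. When all $u_c$ are built, define
$$
w_v=\sum_{(c,j):\,c_j=v}g^ju_c,\qquad w=\sum_vw_v,\qquad f_\theta=\sum_v\theta_vw_v .
$$
The $w_v$ have disjoint supports, contained in $S^*$, and
$$
s_1\equiv\lambda\,\ell(v)\pmod{\lambda^2}\qquad\text{for all }s\in\operatorname{supp}w_v. \tag{6.1}
$$

**Step 3 (probe).** Let $\xi^w$ be the answer to $(U,\,w,\,\langle w,\xi\rangle+2\langle\xi,\xi\rangle)$. Put $q=(\xi-\xi^w)/2$.

**Step 4 (main query).** Let $\delta$ be the indicator function of the site $(R^4,R^3,R^2)$, and write $\Sigma f=f+gf+g^2f$. Submit the instance
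$$
\Big(\operatorname{supp}w,\ \ q+\Sigma\delta,\ \ \sum_c\big[b_c\langle\delta,\Sigma u_c\rangle+6\langle u_c,u_c\rangle+2(b_c^2-3)\langle u_c,gu_c\rangle\big]\Big). \tag{6.2}
$$
Reject unless the answer $f$ is a solution of it.

**Step 5 (update).** If $f=f_\theta$ for some $\theta$, accept. Otherwise there are a variable $v$ and sites $s,s'\in\operatorname{supp}w_v$ with $f(s)=w(s)$ and $f(s')=-w(s')$. Remove the $g$-orbits of $s$ and $s'$ from $S^*$.

If no round accepts, reject. Each round removes at most six sites, so Lemma 5.2 always applies.

### 6.2 Correctness of one round

**Proposition 6.1.** *The probability that some round rejects in Step 2 is $o(1)$. In every round that passes Step 2:*

1. *if $\theta$ solves (5.1), then $f_\theta$ solves (6.2);*
2. *every solution $f$ of (6.2) satisfies $\langle q,f\rangle=0$;*
3. *if $f_\theta$ solves (6.2), then $\theta$ solves (5.1).*

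The first statement says that all solutions of (5.1) produce the same distances, which can therefore be written down without knowing any solution. The purpose of the probe $q$ is to exclude sign patterns other than the $f_\theta$. Since the solver chooses $q$, a given probe may fail to do so.

### 6.3 A bound on the number of rounds

Define $\xi^w$ as in Step 3 for every $w:S\to\{0,\pm1\}$. A *failure sequence* for $\xi$ is a sequence $(w^i,f^i,s^i,t^i)_{1\le i\le J}$, with $w^i:S\to\{0,\pm1\}$, $f^i:\operatorname{supp}w^i\to\{\pm1\}$ and $s^i,t^i\in\operatorname{supp}w^i$, such that

- (F1) $\langle f^i,\xi\rangle=\langle f^i,\xi^{w^i}\rangle$;
- (F2) $s^i-t^i\in\Lambda$, $\ f^i(s^i)=w^i(s^i)$ and $f^i(t^i)=-w^i(t^i)$;
- (F3) $s^i,t^i\notin\operatorname{supp}w^{i'}$ whenever $i<i'$.

**Proposition 6.2.** *For every solver, the probability that $\xi$ has a failure sequence is $o(1)$, uniformly in the solver.*

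The solver is only told a few sums of profiles. Each failure makes its answer reveal a further combination of them, and the profiles are too random for this to happen $J$ times.

## 7 Conclusion and perspectives

Complete and exact distances do not make reconstruction tractable in any fixed dimension $d\ge3$, unless $\mathrm{NP}=\mathrm{RP}$. We have not removed the randomness from Theorem 3.1 or the non-uniformity from Theorem 3.3. The plane is also not covered, because a planar grid determines too many distinct distances for the counting in Step 2.

## Appendix A. Proof of the results in Section 3

### A.1 Proof of Theorem 3.1

Apply Lemma 5.1, and run the procedure of Section 6.1, translating sign instances into lists by Proposition 4.1. All sites have norm at most $2R^4=m^{O(1)}$, and every submitted list has at least $m$ points. This gives the running time and the bound on the entries.

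If the procedure accepts, then (5.1) is solvable by Proposition 6.1(3).

Suppose that (5.1) is solvable. By Proposition 6.1(1), Step 4 never rejects. Apart from an event of probability $o(1)$, Step 2 does not reject either. If all $J$ rounds then end with a removal, they form a failure sequence. Indeed, (F1) is Proposition 6.1(2), (F2) follows from Step 5 and (6.1), and (F3) holds because $w$ is supported on active sites. By Proposition 6.2, the procedure accepts with probability $1-o(1)$. $\square$

### A.2 Proof of Corollary 3.2

A symmetric matrix $(D_{ij})$ with zero diagonal is a matrix of squared distances in $\mathbb R^d$ if and only if $(D_{1i}+D_{1j}-D_{ij})_{i,j}$ is positive semidefinite of rank at most $d$ [Sch35]. Outputs can thus be checked in polynomial time.

Let $\beta$ bound the bit length of the queries. Repeat the algorithm $\beta+10$ times, under its time bound, and keep the first correct output. By a union bound, with probability at least $0.99$ a single random tape succeeds on all realizable lists of length at most $\beta$. Draw this tape independently of the coins of the reduction, and reuse it for every query. It defines a solver on these lists, so Theorem 3.1 gives $\mathrm{NP}\subset\mathrm{RP}$. $\square$

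### A.3 Proof of Theorem 3.3

Membership in NP follows from the criterion just recalled.

Fix an input length, and hence the left-hand sides of (5.1). Steps 1 to 3 do not involve $b$. Run the procedure with an arbitrary solver, replacing Step 4 by the following rule. If some $f:\operatorname{supp}w\to\{\pm1\}$ satisfies $\langle q,f\rangle=0$ and is not of the form $f_\theta$, pass it to Step 5. Otherwise stop.

As in A.1, $J$ rounds without a stop would give a failure sequence. So with positive probability the process stops, in a round where all $u_c$ are nonzero. Fix the $u_c$ and the $q$ of such a round as advice. By Proposition 6.1, for every $b$ the instance (6.2) is then solvable if and only if (5.1) is. Proposition 4.1 converts it into a list. If that proposition reports that there is no solution, output the non-realizable list $\{1,1,9\}$. $\square$

## Appendix B. Proof of the result in Section 4

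**The internal distances.** For functions on $\mathbb R^d$ with finite support, write $[u,u']=\sum u(x)u'(y)z^{|x-y|^2}$. We view $\mathbb R^3$ as the span of $e_1,e_2,e_3$. Let $F$ be the set of fixed points in (2.1), and let $G=\mathbf 1_F+\frac12\mathbf 1_{\Gamma A}$. Then $\mathbf 1_{X(f)}=G+\frac12\tilde f$. By symmetry,
$$
[\mathbf 1_{\Gamma A},\tilde f]=0,\qquad[\mathbf 1_F,\tilde f]=\langle p,f\rangle,\qquad[\tilde f,\tilde f]=8\langle f,f\rangle,
$$
where the second identity uses $\det(-I)=-1$. Hence
$$
[\mathbf 1_{X(f)},\mathbf 1_{X(f)}]=[G,G]+\langle p,f\rangle+2\langle f,f\rangle .
$$
Let $n_0=4|A|+|\operatorname{supp}p|\ge4$. A solution can exist only if $[G,G]+\Phi=n_0+2\sum_{N\in\mathcal L_0}z^N$ for a list $\mathcal L_0$ of $\binom{n_0}2$ entries in $[1,4\Delta^2]$. In that case, $f$ is a solution if and only if $\mathcal D(X(f))=\mathcal L_0$.

**The anchors.** Let $v_1=e_2+e_3$, $v_2=e_1+e_3$, $v_3=e_1+e_2$, and $v_j=v_3+e_j$ for $4\le j\le d$. With $B=100\Delta$, put
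$$
a_0=Bv_1,\qquad a_j=B^{j+1}v_j\quad(1\le j\le d).
$$
These points are affinely independent. Let $D=2|\det(a_j-a_0)_{1\le j\le d}|$ and $M=B^{d+2}D$, and put
$$
a_{d+i}=M^{2i}v_i+M^ie_{i^+}\quad(i=1,2,3),
$$
where $1^+=2$, $2^+=3$ and $3^+=1$.

The norms $\rho_i=|a_i|$ satisfy $\rho_0\ge100\Delta$ and $\rho_{i+1}\ge100\rho_i$. Also $a_i\cdot a_j\ge\rho_i\rho_j/3$ for all $i,j$. Consequently
$$
\rho_j/4\le\rho_i-|a_i-a_j|\le\rho_j\qquad(j<i). \tag{B.1}
$$
Let $\sigma_i$ change the sign of the $i$-th coordinate. Each anchor is fixed by one of $\sigma_1,\sigma_2,\sigma_3$, so its multiset of distances to $X(f)$ does not depend on $f$. Let $X=X(\mathbf 1_A)$. Let $\mathcal L$ consist of $\mathcal L_0$, the squared distances from the anchors to $X$, and those between anchors. If $f$ is a solution, then $X(f)$ together with the anchors realizes $\mathcal L$.

**Locating the anchors in a realization.** Let $Y\subset\mathbb R^d$ realize $\mathcal L$, and let $i=d+3$. Exactly $|Y|-1$ distances are at least $0.99\rho_i$, and all the others are at most $\rho_i/50$. Being at distance at most $\rho_i/50$ is therefore an equivalence relation on $Y$, with $|Y|-1$ unrelated pairs. A class of size $h$ satisfies $h(|Y|-h)\le|Y|-1$, and the classes cannot all be singletons. So there are two classes, one of which is a single point $a_i'$. This point carries exactly the large distances.

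Remove $a_i'$ and repeat for $i=d+2,\dots,0$. There remains a set $Y_0$ with $\mathcal D(Y_0)=\mathcal L_0$, whose diameter is at most $2\Delta$.

The distances from $a_i'$ to $Y_0\cup\{a_j':j<i\}$ form the same multiset as those from $a_i$ to $X\cup\{a_j:j<i\}$. By (B.1), each value $|a_i-a_j|$ is more than $2\Delta$ away from all other members of this multiset. Hence the distances from $a_i'$ to $Y_0$ are those from $a_i$ to $X$, and they lie within $\Delta$ of $\rho_i$. The triangle inequality now gives
$$
\big|\rho_i-|a_i'-a_j'|\big|\le\rho_j+2\Delta<\rho_{j+1}/4 .
$$
By (B.1) and induction on $j$, we get $|a_i'-a_j'|=|a_i-a_j|$ for all $j<i$. After an isometry, $a_i'=a_i$ for all $i$.

**Locating the other points.** All squared distances are integers, so $y\cdot(a_j-a_0)\in\frac12\mathbb Z$ for $y\in Y_0$. Thus $Y_0$, like $X$, lies in
$$
W=\{y\in D^{-1}\mathbb Z^d:|y|\le3B\}.
$$
We have
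$$
|y-a_{d+i}|^2=|y|^2-2M^{2i}\,y\cdot v_i-2M^i\,y_{i^+}+\rho_{d+i}^2 .
$$
Since $M\ge10DB^2$, on $W$ this number determines successively $y\cdot v_i$, $y_{i^+}$ and $|y|^2$. So for each $i\le3$, the sets $Y_0$ and $X$ give the same multiset of triples $\big((y_j)_{j\le3,\,j\ne i},|y|^2\big)$.

In particular, the sum of $|y|^2-y_1^2-y_2^2-y_3^2$ over $Y_0$ is zero, so $Y_0\subset\mathbb R^3$. It follows that $h=\mathbf 1_{Y_0}-\mathbf 1_X$ satisfies $h\circ\sigma_i=-h$ for $i=1,2,3$. On a $\Gamma$-orbit where $h\neq0$, the set $X$ then consists of one of the two tetrahedra and $Y_0$ of the other. Such an orbit is the orbit of a site of $A$.

Therefore $Y_0=X(f)$ for some $f$, and this $f$ is a solution. It is computed by identifying the anchors as above and solving a linear system for each remaining point. $\square$

## Appendix C. Proof of the results in Section 5

### C.1 Proof of Lemma 5.1

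This is a variant of the reduction to one-in-three satisfiability [Sch78]. We work with $0/1$ variables and substitute $\theta=2x-1$ at the end. Letters $e$ denote new variables in each gadget.

The Cook–Levin theorem gives a 3-CNF formula that depends only on the input length, together with conditions $x=\beta$ that fix the input bits.

- The condition $x=\beta$ is expressed by $x+e+e'=3\beta$.
- The relation $x'=\neg x$ is expressed by $x+x'+e=1$ and $e+e'+e''=0$.
- A clause $l_1\vee l_2\vee l_3$ holds if and only if the equations $\neg l_1+e_1+e_2=1$, $\ l_2+e_2+e_3=1$, $\ \neg l_3+e_3+e_4=1$ are solvable.

Replace each variable of the formula by a chain of successive negations, and let each occurrence use its own member of the chain, of the correct parity. Assumption 1 then holds. $\square$

### C.2 Proof of Lemma 5.2

Treat the labels as indeterminates. Conditions (a) and (c) require that fewer than $600m^3$ polynomials of degree at most $2$ do not vanish modulo $\lambda$.

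None of these polynomials is identically zero. For (a) this is clear. For (c), reduce $|\ell_c-\gamma g^j\ell_{c'}|^2$ modulo $2$. The result is $|\ell_c|^2+|\ell_{c'}|^2$, which determines $c'$. If $c'\ne c$, take a variable of $c'$ that is not in $c$. It is multiplied by exactly one variable of $c$, and that variable determines $j$. The coefficients are smaller than $\lambda$ in absolute value, so the polynomials remain nonzero modulo $\lambda$.

Call $\ell\in L^3$ *bad* if less than half of $S_\ell$ is active. There are at most $12J/\lambda^{15}\le|L|^3/300$ bad triples.

Assign the labels one at a time, maintaining two properties. First, no polynomial becomes identically zero. Second, if $i$ labels of an equation are assigned, then at most a fraction $6^i/300$ of its completions is bad. The first property excludes at most two values per polynomial, hence fewer than $1200m^3$ values. By Markov's inequality, the second excludes at most $|L|/6$ values for each of the at most three equations containing the variable. Since $|L|/2>1200m^3$, a value is always available. At the end, (b) holds because $6^3/300<1$. $\square$

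## Appendix D. Proof of the results in Section 6

### D.1 Proof of Proposition 6.1

**Step 2.** The submitted polynomial has degree less than $12\lambda^{14}$ and coefficients $\lambda^{O(1)}$. It therefore takes at most $2^{O(\lambda^{14}\log\lambda)}$ values. Given $A_c$ and $p_c$, each value yields at most one $\eta$ with $\eta'=\eta$. As $|A_c|\ge\lambda^{15}/2$, the probability that $u_c=0$ is at most $2^{-\lambda^{15}/3}$. There are at most $Jm$ such draws, which proves the first claim.

The exponents of $\langle g^ju_{c'},\eta\rangle$ have the form $\lambda^2N$ with $N\bmod\lambda\in\mathcal R(c,c',j)$. Those of $\langle\eta,\eta\rangle$ have this form with $\mathcal R(c,c,0)$. By Assumption 2(c), each of these polynomials is separately unchanged when $\eta$ is replaced by $\eta'$. With $g$-invariance, this gives
$$
\langle g^ju_{c'},g^{j'}u_c\rangle=0\qquad\text{for all }c'\ne c\text{ and all }j,j'. \tag{D.1}
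$$

**Step 3.** By (5.2) and (6.1), the exponents of $\langle w_v,\xi\rangle$ are congruent to $1\pm2\lambda\ell(v)$ modulo $\lambda^2$. The exponents of $\langle\xi,\xi\rangle$ are congruent to $0$ or $4$. These classes are all different, because the labels are distinct elements of $L$. Hence
$$
\langle w_v,q\rangle=0\qquad\text{for every }v. \tag{D.2}
$$

**Step 4.** Let $b_c(\theta)=\theta_{c_0}+\theta_{c_1}+\theta_{c_2}$. We have $\Sigma f_\theta=\sum_cb_c(\theta)\Sigma u_c$, and $\langle\Sigma\delta,f\rangle=\langle\delta,\Sigma f\rangle$ for all $f$. Since $\langle g^ju_c,g^{j'}u_c\rangle=\langle u_c,gu_c\rangle$ for $j\ne j'$, (D.1) yields
$$
\langle f_\theta,f_\theta\rangle=\sum_c\big[3\langle u_c,u_c\rangle+(b_c(\theta)^2-3)\langle u_c,gu_c\rangle\big].
$$
Together with (D.2), this proves statement 1.

Now let $f$ solve (6.2). The exponents of $\langle f,f\rangle$ are at most $4R^{2\varepsilon}$. Those of $\langle q,f\rangle$ lie in $[R^2,16R^2]$, and those of $\langle\delta,\Sigma f\rangle$ exceed $R^7$. Comparing the two sides in the middle range gives $\langle q,f\rangle=0$, which is statement 2.

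In the top range, the map $y\mapsto|y-(R^4,R^3,R^2)|^2$ is injective on integer points of norm at most $R^\varepsilon$. Hence $\Sigma f=\sum_cb_c\Sigma u_c$. The functions $\Sigma u_c$ are nonzero and have disjoint supports. So $f=f_\theta$ implies $b_c(\theta)=b_c$ for all $c$, which is statement 3. $\square$

### D.2 Proof of Proposition 6.2

An integer $N\ge1$ has $N^{o(1)}$ representations as a sum of two squares. Each coefficient of a profile is therefore a sum of at most $R^{1+o(1)}$ independent signs. By Hoeffding's inequality, with probability $1-o(1)$ all $T$ coefficients have absolute value at most $R^{(1+\varepsilon)/2}$. Consider a $\xi$ with this property that has a failure sequence.

**A short description of the profiles.** Form a message consisting of:

- the failure sequence and the polynomial $\langle\xi,\xi\rangle$;
- the profiles $\varphi_y$ for all $y\in\Gamma S$ other than the $2J$ distinct sites $s^i,t^i$;
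- the polynomials $\psi_i=w^i(s^i)\varphi_{s^i}+w^i(t^i)\varphi_{t^i}$ for $i\le J$.

The message determines all the profiles. To see this, take $i=J,J-1,\dots,1$. By (F3), every $\varphi_y$ with $y\in\Gamma\operatorname{supp}w^i$ is already known, except for $y=s^i$ and $y=t^i$. By (5.3), $\psi_i$ then gives $\langle w^i,\xi\rangle$. This determines the instance submitted to the solver, and thus $\xi^{w^i}$. By (F1) we obtain $\langle f^i,\xi\rangle$. By (5.3) and (F2) we obtain $w^i(s^i)\varphi_{s^i}-w^i(t^i)\varphi_{t^i}$. Together with $\psi_i$, this gives both missing profiles.

**Counting the messages.** There are $2^{O(k^2)}$ choices for the sequence and $R^{O(R^2)}$ choices for $\langle\xi,\xi\rangle$. Both numbers are $R^{o(kQ^2)}$, since $\lambda^{15}\le k\le R^\varepsilon$.

The exponents of $\psi_i$ lie in $E_{s^i}\cup E_{t^i}$. By Lemma E.1, the rest of the message thus consists of at most $T-\kappa JQ^2$ integers. Each of them takes at most $R^{1/2+\varepsilon}$ values.

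By Lemma E.2, each family of profiles has probability at most $R^{-(1/2-3\varepsilon)T}$. The set of $\xi$ under consideration therefore has probability at most
$$
R^{\,4\varepsilon T-\kappa JQ^2/2+o(kQ^2)}\le R^{\,(68\varepsilon-\kappa/60000+o(1))\,kQ^2}.
$$
This tends to zero, because $\varepsilon=\kappa/10^7$. $\square$

## Appendix E. Technical lemmas

**Lemma E.1.** *There is an absolute rational constant $\kappa\in(0,1]$ with the following property. For any fixed $\varepsilon\in(0,1/100)$ in Section 5.3 and all large $m$, every pair $s,t\in S$ with $s-t\in\Lambda$ satisfies $|E_s\cap E_t|\ge\kappa Q^2$.*

*Proof.* We first show that $O(P^2Q^2)$ pairs $x,x'\in U_0$ satisfy $|x-s|=|x'-s|$. Write
$$
x-x'=(\lambda^2i_1,\lambda i_2,\lambda i_3),\qquad x+x'-2s=(\alpha+\lambda^2j_1,\lambda j_2,\lambda j_3),
$$
where $\alpha=2-2s_1$ is prime to $\lambda$. The six integers determine the pair. We have $|i_1|,|j_1|\le4P$, and the other four are at most $4Q$ in absolute value. The condition becomes
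$$
i_2j_2+i_3j_3=-h,\qquad h=i_1(\alpha+\lambda^2j_1).
$$

If $i_2=i_3=0$, then $i_1=0$, which gives $O(PQ^2)$ pairs.

Otherwise $e=\gcd(i_2,i_3)$ divides $h$. If $(i_2,i_3)/e$ has maximum norm $\nu\le4Q/e$, there are $O(Q/\nu)$ solutions $(j_2,j_3)$. There are $O(\nu)$ integer vectors of maximum norm $\nu$. So each $(i_1,j_1)$ contributes
$$
O\Big(Q^2\sum_{e\mid h,\ e\le4Q}1/e\Big).
$$
The terms with $i_1=0$ add up to $O(PQ^2\log Q)$.

For $i_1\ne0$, the inner sum is at most $\omega(i_1)\,\omega(\alpha+\lambda^2j_1)$, where $\omega(N)=\sum_{e\mid N}1/e$. Since $\alpha$ is prime to $\lambda$, the condition $e\mid\alpha+\lambda^2j_1$ confines $j_1$ to at most one class modulo $e$. Hence
$$
\sum_{j_1}\omega(\alpha+\lambda^2j_1)\le\sum_{e\le5R}\frac1e\Big(\frac{8P}e+1\Big)=O(P).
$$
In the same way $\sum_{i_1\ne0}\omega(i_1)=O(P)$. The total is $O(P^2Q^2)$, with an absolute constant.

Now let $V=\{x\in U:x+t-s\in U\}$. Since $t-s\in\Lambda$, $|t-s|\le2R^\varepsilon$ and $|U|=(1-o(1))|U_0|$, we have $|V|\ge PQ^2/2$. For $x\in V$, the number $|x-s|^2$ lies in $E_s\cap E_t$. By the Cauchy–Schwarz inequality it takes at least $|V|^2/O(P^2Q^2)\ge\kappa Q^2$ values. $\square$

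**Lemma E.2.** *For large $m$, the family $(\varphi_y)_{y\in\Gamma S}$ takes any given value with probability at most $R^{-(1/2-3\varepsilon)T}$.*

*Proof.* Let $H$ be the $0/1$ matrix with $T$ rows, indexed by the pairs $(y,N)$ with $N\in E_y$, and with columns $H_x$ indexed by $x\in U$. Its entry is $1$ when $|x-y|^2=N$. The vector of coefficients of the profiles is $H\xi$. Each column has $k$ ones, and each row has at least $\mu$ ones.

Two distinct rows share at most $\tau=O(R^{2/3})$ columns. Indeed, the common points lie on a circle of radius at most $4R$, which projects injectively onto an ellipse in a suitable coordinate plane. A strictly convex curve of length $O(R)$ contains $O(R^{2/3})$ integer points [Jar26].

Let $r=\lceil R^{1-4\varepsilon}\rceil$. We claim that $H$ keeps rank $(1-o(1))T$ after any $rT$ columns are deleted. At most $2rTk/\mu=o(T)$ rows lose more than $\mu/2$ ones. Scale the other $T'$ rows to unit length, and let $K$ be their Gram matrix. For a row with $h$ ones, the squares of its intersection sizes with the other rows sum to at most $\tau kh$. Hence
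$$
\operatorname{tr}K^2\le T'(1+2\tau k/\mu)=(1+o(1))T'.
$$
The claim follows from $\operatorname{rank}K\ge(\operatorname{tr}K)^2/\operatorname{tr}K^2$.

We can therefore choose, one after another, disjoint sets $I_1,\dots,I_r\subset U$, each indexing $(1-o(1))T$ linearly independent columns. Fourier inversion and Hölder's inequality give, for every $\zeta\in\mathbb Z^T$,
$$
\mathbb P(H\xi=\zeta)\le\int_{[0,1]^T}\prod_{x\in U}|\cos(2\pi\vartheta\cdot H_x)|\,d\vartheta\le\prod_{i=1}^r\Big(\int_{[0,1]^T}\prod_{x\in I_i}|\cos(2\pi\vartheta\cdot H_x)|^r\,d\vartheta\Big)^{1/r}.
$$
For linearly independent integer vectors $H_x$, the variables $\vartheta\cdot H_x$ are independent and uniform modulo $1$. Moreover, $\int_0^1|\cos2\pi u|^r\,du\le r^{-1/2}$. The right-hand side is thus at most $r^{-(1-o(1))T/2}\le R^{-(1/2-3\varepsilon)T}$. $\square$
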